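\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{times}

\begin{document}

\title{Uniqueness and Optimal Pairing Strength of the Weyl Superfluid\\
in a Three-dimensional Dipolar Fermi Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spinless fermions whose dipoles follow a rapidly rotating field have been
predicted to form a Weyl superfluid. That prediction assumes a chiral order
parameter and tests stability only against uniform compression. Here we
prove that the Weyl state is the unique minimum of the BCS free energy on the
Fermi surface, up to phase and chirality, and that it has exactly two nodes.
The proof retains all partial waves and holds at every temperature below
$T_c$. It covers all spheroidal Fermi surfaces, surfaces close to them, and
elongated surfaces of general profile. We also find the strongest chiral
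pairing that Hartree-Fock stability allows. For any axially symmetric band the
coupling constant obeys $\lambda\le1/3$, and a heavy axial mass approaches this
value. The factor $e^{-1/\lambda}$ in $T_c$ is then over thirty times its
largest value for a spherical Fermi surface. The previously reported
$T_c\approx0.2E_F$ lies in a region that is unstable to layering.
\end{abstract}

\maketitle

A Weyl superfluid is a paired state whose quasi-particle gap closes linearly at
isolated, topologically protected points~\cite{Volovik}. Proposals for cold
atoms often rely on Raman coupling~\cite{Gong,WangZhou}. Dipolar fermions offer
another route, because a rotating field reverses the sign of their averaged
interaction~\cite{Giovanazzi}. For static dipoles in three dimensions, the
weak-coupling pairing instability was solved analytically and gives a state
with a line node~\cite{Baranov}. For the reversed sign in two dimensions, a
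$p_x+ip_y$ state is predicted~\cite{Cooper}. Microwave-shielded molecules have
this reversed interaction at long range~\cite{Deng}, and the deformation of
their Fermi surface has recently been observed~\cite{Biswas}.

Liu, Li, Yin and Liu~\cite{Liu} proposed that the three-dimensional gas is a
Weyl superfluid. They selected a chiral ansatz by the gap-maximizing argument
of Anderson and Morel~\cite{Anderson} and solved the gap equation numerically
within it. From the sign of the uniform compressibility they concluded that a
stable gas reaches $T_c\approx0.2E_F$. Later numerical work included the
shielding core~\cite{Deng}. Recent correlated calculations in quasi-two
dimensions find that pairing is strongest next to a density instability, with
a gap of about $0.04E_F$~\cite{Shi,Bleiziffer}. Rigorous selection of a chiral
state is known for radial potentials in two dimensions, in an interval below
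$T_c$~\cite{Deuchert}. To our knowledge, it has not been shown that the
three-dimensional Weyl state is the equilibrium paired state, nor how strong its
pairing can be in a stable gas.

In this letter, we answer both questions analytically at the mean-field level.
First, we show that the Weyl state lies below every other uniform paired state,
down to zero temperature. Second, we find the exact optimum of its coupling
constant over all stable axially symmetric bands, and a band that approaches
it. Third, we correct the phase diagram of Ref.~\cite{Liu}.

The starting observation is that the dipolar interaction between two circles of
latitude of the Fermi surface is a Poisson kernel in their relative angle. Its
harmonics are positive and decrease geometrically. All pairing channels, and
the density channel too, can therefore be compared without solving for the gap.

\textit{Effective model.} We set $\hbar=k_B=1$. Dipoles $d$ that rotate about
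the $z$ axis at tilt angle $\vartheta$ have the effective strength
$d'^2=d^2(3\cos^2\vartheta-1)/2$, which we take to be negative. With
$G=4\pi|d'^2|$, the averaged interaction is
\begin{equation}
V(\mathbf q)=G\left[\tfrac13-W(\mathbf q)\right],\qquad
W(\mathbf q)=q_z^2/q^2 .
\end{equation}
A constant in $V(\mathbf q)$ is a contact interaction and does not act on
identical fermions. We may thus replace $V$ by $-GW$, or by $GU$ with $U=1-W$.
The coupling parameter of Ref.~\cite{Liu} is $J=m|d'^2|k_F$.

Let $\xi_{\mathbf k}$ be the normal-state dispersion, including the exchange
self-energy. We assume that it is axially symmetric and even in $k_z$. The
Fermi surface consists of the points
$\mathbf k=(\rho\cos\varphi,\rho\sin\varphi,z)$ with
$\rho^2=P(z)=a^2p(z/b)$ and $|z|\le b$. Its density of states is the measure
$d\nu=\nu(z)\,dz\,d\varphi/2\pi$, where
$\nu=\rho/(4\pi^2\partial_\rho\xi)$. As regularity conditions we require
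$p(\pm1)=0$ and, for some constant $M$,
\begin{equation}
\frac{1-x^2}{M}\le p(x)\le1,\quad \Big|\frac{dp}{dx}\Big|\le M,\quad
\frac{\max\nu}{\min\nu}\le M. \label{class}
\end{equation}
A spheroid has $p=1-x^2$.

We use the standard BCS reduction for gaps small compared with $E_F$. Momenta
$\pm\mathbf k$ pair in a shell $|\xi|<\omega_c$, the interaction is evaluated
on the Fermi surface, and $\xi_{\mathbf k}$ is held fixed. The pair amplitude
integrated across the shell is an odd function $\psi(\mathbf k)$ with
$|\psi|\le\omega_c$. It is related to the gap by $\psi=\Delta L(|\Delta|)$,
where
\begin{equation}
L(x)=\int_0^{\omega_c}\!d\xi\,\frac{\tanh(E/2T)}{E},\qquad
E=\sqrt{\xi^2+x^2}.
\end{equation}
The function $L(x)$ strictly decreases, while $xL(x)$ increases from $0$ to
$\omega_c$. The free energy density relative to the normal state is
\begin{equation}
\mathcal F[\psi]=\int d\nu\,h(|\psi|^2)
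-\frac G2\iint d\nu\,d\nu'\,\psi^*W\psi' . \label{F}
\end{equation}
Here $W=W(\mathbf k-\mathbf k')$, and a prime denotes evaluation at
$\mathbf k'$. The term $h=\int_0^{|\psi|}|\Delta|\,d|\psi|$ is the kinetic and
entropic cost of the pair amplitude. Stationary points obey the gap equation
\begin{equation}
\Delta(\mathbf k)=G\int d\nu'\,W(\mathbf k-\mathbf k')\,\Delta'L(|\Delta'|).
\label{gap}
\end{equation}
Since $dh/d|\psi|^2=1/[2L(|\Delta|)]$, the function $h$ is strictly convex in
$|\psi|^2$.

\textit{Pairing channels.} For two circles $(\rho,z)$ and $(\rho',z')$, define
$s=|z-z'|$ and $d_\pm^2=s^2+(\rho\pm\rho')^2$. At relative angle $\phi$ we have
$W=s^2/(s^2+P+P'-2\rho\rho'\cos\phi)$. This can be written as
\begin{gather}
W=W_0\,\frac{1-r^2}{1-2r\cos\phi+r^2}=\sum_lW_l\,e^{il\phi},\label{poisson}\\
W_l=\frac{s^2}{d_+d_-}\,r^{|l|},\quad
r=\frac{d_+-d_-}{d_++d_-}=\frac{4\rho\rho'}{(d_++d_-)^2}.\notag
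\end{gather}
Almost everywhere, $0<r<1$ and $0<W_l\le1$. Each $W_l(z,z')$ contains all
partial waves with azimuthal number $l$.

For a bounded symmetric kernel $K$ and a positive integrable weight $w$, write
$\langle f,Kf\rangle=\iint f^*Kf'\,dz\,dz'$ and
\begin{equation}
\Lambda[K;w]=\sup\Big\{\langle f,Kf\rangle:\int\frac{|f|^2}{w}dz=1\Big\}.
\end{equation}
This is the top of the spectrum of the compact operator $\sqrt wK\sqrt w$. We
use the Perron-Frobenius theorem in the following form. If $K>0$ almost
everywhere, then $\Lambda$ is a simple eigenvalue, and its eigenfunction is the
only positive one. If also $|\tilde K|<K$ almost everywhere, replacing $f$ by
$|f|$ gives $\Lambda[\tilde K;w]<\Lambda[K;w]$.

The chiral coupling constant and its transition temperature are defined by
\begin{equation}
\lambda=\Lambda[W_1;G\nu],\qquad \lambda L(0)\big|_{T=T_c}=1 .
\end{equation}
Thus $T_c\simeq1.13\,\omega_ce^{-1/\lambda}$ for $T_c\ll\omega_c$.

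\textit{Weyl fermions.} Consider any one of the following Fermi surfaces,
subject to Eq.~\eqref{class}.

(a) A spheroid of any aspect ratio, with any $\nu(z)$ and any $G>0$.

(b) A surface with $\sup|p-(1-x^2)|<\delta$ and $\lambda\le1$, where $\delta>0$
depends only on $M$ and $b/a$.

(c) A surface of any profile with $b/a>C_M$ and $\lambda\le1$, where $C_M$
depends only on $M$.

\noindent The condition $\lambda\le1$ will turn out to hold in every stable
gas.

\textbf{Result 1.} \emph{For $T\ge T_c$ the only minimizer of $\mathcal F$ is
$\psi=0$. For every $0\le T<T_c$ the minimizers are exactly}
\begin{equation}
\Delta(\mathbf k)=e^{i\chi}\,v_T(k_z)\,(k_x\pm ik_y),\label{weyl}
\end{equation}
\emph{where $\chi$ is a constant and $v_T$ is a uniquely determined function
that is even, continuous and strictly positive on $[-b,b]$.}

The gap therefore vanishes only at the two poles. Near $k_z=\pm b$, the
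Bogoliubov Hamiltonian of the $k_x+ik_y$ state is
$\pm v_F(k_z\mp b)\sigma_z+v_T(b)(k_x\sigma_x-k_y\sigma_y)$. These are two Weyl
nodes with opposite unit charges. No second pairing channel condenses on
cooling.

To prove Result 1, we start from a solution $\Delta_*(z)e^{i\varphi}$ of
Eq.~\eqref{gap} of the form \eqref{weyl}. It is constructed for all $T<T_c$ in
Sec.~S-1 of the Supplementary Materials. Let $\psi_*$ be its pair amplitude and
put $w_*=G\nu L(\Delta_*)$. The gap equation reads
$\Delta_*=\int W_1w_*'\Delta_*'\,dz'$. Because $\Delta_*$ is positive,
\begin{equation}
\Lambda[W_1;w_*]=1,\qquad \Lambda[W_l;w_*]<1\ \ (|l|\ge2).\label{PF}
\end{equation}

We now bound $h$ from below by its tangent at $|\psi_*|^2$. Convexity and
positivity have been used in this way for $s$-wave and two-dimensional
pairing~\cite{Hainzl,Cheng,Deuchert}. For an arbitrary state, expand
$\nu\psi=\sum_lf_l(z)e^{il\varphi}$. The terms containing $\psi_*$ cancel by
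the gap equation, and we obtain
\begin{equation}
\mathcal F[\psi]-\mathcal F[\psi_*]\ge\frac G2\sum_l
\Big[\int\frac{|f_l|^2}{w_*}dz-\langle f_l,W_lf_l\rangle\Big].\label{tangent}
\end{equation}
Equality requires $|\psi|=|\psi_*|$ almost everywhere. By Eq.~\eqref{PF}, all
terms with $l\ne0$ are nonnegative.

The term $l=0$, which contains the $p_z$ state, needs a separate argument
because $W_0>W_1$. Fermi statistics makes $f_0$ odd in $z$, so we need
\begin{equation}
\Lambda^{\rm odd}[W_0;w_*]<1,\label{odd}
\end{equation}
where the supremum is restricted to odd functions. Setting $\phi=\pi/2$ in
Eq.~\eqref{poisson} gives the decomposition
\begin{equation}
W_0=D+Y,\quad D=\frac{s^2}{s^2+P+P'},\quad Y=\frac{2r\,W_1}{1+r^2},\label{DY}
\end{equation}
in which $0<Y<W_1$ almost everywhere. For odd $f$, folding onto $z,z'>0$ gives
\begin{gather*}
\langle f,Df\rangle=-8\int_0^b\!\!\int_0^b f^*\,\frac{zz'}{Z}\,f'\,dz\,dz',\\
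Z=P+P'+2(z^2+z'^2)+\frac{(z^2-z'^2)^2}{P+P'}>0 .
\end{gather*}
On a spheroid, $z^2-z'^2=\alpha(P'-P)$ with $\alpha=b^2/a^2$. Hence
$Z=g+g'-N$, where $g=(1+\alpha^2)P+2z^2$ and $N=4\alpha^2PP'/(P+P')$. The
kernel $N$ is positive semidefinite, since
$1/(P+P')=\int_0^\infty e^{-tP}e^{-tP'}dt$. Pointwise products of such kernels
are positive semidefinite, and therefore so is
\[
\frac1Z=\int_0^\infty e^{-tg}\,e^{tN}\,e^{-tg'}dt .
\]
It follows that $\langle f,Df\rangle\le0$ and
$\Lambda^{\rm odd}[W_0;w_*]\le\Lambda[Y;w_*]<1$. This proves Eq.~\eqref{odd} in
case (a). Cases (b) and (c) are treated in Sec.~S-3.

Thus $\psi_*$ is a global minimizer. For any other minimizer, every term in
Eq.~\eqref{tangent} vanishes, so
$\psi=|\psi_*|(c_+e^{i\varphi}+c_-e^{-i\varphi})$. The condition
$|\psi|=|\psi_*|$ forces one coefficient to vanish and the other to be a phase.
For $T\ge T_c$ we take the tangent at $\psi=0$. The weight $G\nu L(0)$ is then
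at most $G\nu/\lambda$, for which Eqs.~\eqref{PF} and \eqref{odd} hold by the
same arguments. Strict convexity leaves $\psi=0$ as the only minimizer.

\textit{Optimal pairing strength.} The attraction that produces pairing also
softens density modulations. The direct dipolar term depends on the direction
of the modulation even at infinite wavelength, so the uniform compressibility
does not decide stability. This is known for static
dipoles~\cite{Ronen,Chan}. Shift the local Fermi energy by
$u(\mathbf k)\cos(\mathbf q\cdot\mathbf r)$ with $q\to0$. To second order, the
Hartree-Fock energy density changes by
\[
\frac14\int d\nu\,u^2+\frac G4\iint d\nu\,d\nu'\,
u\,[U(\mathbf q)-U(\mathbf k-\mathbf k')]\,u' .
\]
The direct term is nonnegative and vanishes for $\mathbf q\parallel\hat z$. The
exchange kernel is positive, so its leading eigenfunction is axially symmetric.
The Fermi liquid is therefore stable at long wavelengths when
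\begin{equation}
\lambda_d\equiv\Lambda[U_0;G\nu]<1,\qquad U_0=1-W_0,
\end{equation}
and it is unstable to layering along $z$ when $\lambda_d>1$.

\textbf{Result 2.} \emph{For every axially symmetric Fermi surface and density
of states,}
\begin{equation}
\lambda\le\lambda_d/3 .\label{ceiling}
\end{equation}
\emph{The constant is optimal, and the supremum of $\lambda$ over stable bands
is exactly $1/3$.}

In Sec.~S-2 we write $U_0-3W_1$ as the sum of a pointwise nonnegative kernel
and a positive semidefinite one. The decomposition holds for arbitrary circles
and does not use Eq.~\eqref{class}. It gives
$\langle f,U_0f\rangle\ge3\langle f,W_1f\rangle$ for all $f\ge0$. Choosing $f$
to be the nonnegative maximizer for $W_1$ proves Eq.~\eqref{ceiling}.

A sphere with constant $\nu$ is far from this optimum. It has
$0.148<\lambda/\lambda_d<0.153$ (Sec.~S-4), so stability requires
$e^{-1/\lambda}<1.5\times10^{-3}$. Elongating the surface removes the deficit.
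For $b/a\to\infty$ both kernels become local in $z/b$, and
\begin{equation}
\lambda\to\tfrac43G\max(\nu\rho),\qquad
\lambda_d\to4G\max(\nu\rho).\label{slender}
\end{equation}
This establishes optimality, with $e^{-1/\lambda}\to e^{-3}\approx0.05$ at the
stability boundary.

An elongated surface arises from the bare band $k_\rho^2/2m+k_z^2/2m_z$ with
$m_z\gg m$. This is the effective-mass description of a lattice along $z$ at
low filling. For $m_z/m\to\infty$ the Hartree-Fock problem, including the
deformation of the Fermi surface, has a closed solution (Sec.~S-4):
\begin{equation}
\lambda=\frac{\lambda_d}{3}=\frac{4J_\perp}{3\pi-4J_\perp},\qquad
J_\perp=m|d'^2|a .\label{heavy}
\end{equation}
The optimum is approached as $J_\perp\to3\pi/16\approx0.59$. At large finite
$m_z$ the surface is closed and elongated, which is case (c) of Result 1. The
gain in pairing strength therefore preserves the two Weyl nodes. For small
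$J_\perp$, Eq.~\eqref{heavy} reduces to the two-dimensional exponent of
Ref.~\cite{Cooper}. The scale $e^{-3}E_F$ is comparable to the largest gaps
found numerically in quasi-two dimensions~\cite{Shi,Bleiziffer}.

\textit{Finite temperature stability.} Result 2 concerns the Fermi liquid from
which pairing develops. In free space, $m_z=m$, we can also show that a large
gap does not restore stability. This argument needs neither the Fermi-surface
reduction nor an ansatz for the gap.

\textbf{Result 3.} \emph{Consider a uniform Hartree-Fock-Bogoliubov state of
finite energy at density $n$ and temperature $T$. Suppose that its free energy
is no higher than that of the unpaired, undeformed Fermi distribution. Then it
is unstable to layering whenever}
\begin{equation}
J>\frac{3\pi}{4}\Big[1+9\ln\tfrac32\,\frac{T}{E_F}\Big].\label{Jbound}
\end{equation}

Write the free energy density as $f=K+X-TS$. Here $K$ is the kinetic energy,
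$S$ is the entropy, and $X$ is the exchange and pairing energy computed with
$GU$. Stretching all momenta by $\eta^{1/3}$ leaves $U$ unchanged. It produces
a state of density $\eta n$ with free energy $\eta^{5/3}K+\eta^2X-\eta TS$.

Now alternate thick slabs with $\eta=1\pm\epsilon$ along $z$. This conserves
particle number and costs no direct energy, because $U(q\hat z)=0$. The free
energy density changes by $\epsilon^2(5K/9+X)$ to leading order. Stability thus
requires $X\ge-5K/9$, and hence
\[
f\ge\tfrac49K-TS\ge\tfrac49f_0(9T/4),
\]
where $f_0$ is the free energy of the ideal gas at density $n$. The angular
average of $U$ is $2/3$, so our hypothesis reads $f\le f_0(T)-Gn^2/3$.
Combining the two bounds gives
\[
\frac{Gn^2}{3}\le f_0(T)-\tfrac49f_0(9T/4)=\int_{4/9}^1e_0(T/y)\,dy,
\]
where $e_0$ is the ideal-gas energy density. The heat capacity of an ideal
Fermi gas is below its classical value, so
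$e_0(T)\le\frac35nE_F+\frac32nT$. Using $Gn/E_F=4J/3\pi$, we see that a stable
state cannot satisfy Eq.~\eqref{Jbound}.

Stability therefore requires $J<2.36$ at $T=0$ and $J<4.1$ at $T=0.2E_F$. The
couplings $J=3$, $7$ and $15$ studied in Ref.~\cite{Liu} all exceed the
zero-temperature bound. A transition at $0.2E_F$ corresponds to a gap of about
$0.4E_F$, which that work obtains at $J=15$. It lies far inside the unstable
region.

\textit{Conclusion.} For the Fermi surfaces (a)--(c), the Weyl state is the
unique uniform BCS equilibrium of rotating dipolar fermions at all temperatures
below $T_c$. Long-wavelength stability limits its coupling constant to about
$0.15$ on a sphere and to exactly $1/3$ over all axially symmetric bands. A
heavy axial mass approaches the latter value.

These are mean-field results for the purely dipolar interaction. They do not
fix the prefactor $\omega_c\sim E_F$, which depends on off-shell and induced
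interactions~\cite{Baranov}. Induced interactions may also matter near the
stability boundary. A large shielding core or a scattering
resonance~\cite{Deng,Shi} lies outside the model. Whether Eq.~\eqref{odd} holds
for every convex Fermi surface remains open.

\begin{widetext}

\begin{center}
{\Large\bf Supplementary Materials}
\end{center}

\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}

\section{S-1. Construction of the chiral solution}

For a gap $\Delta(z)e^{i\varphi}$ with $\Delta\ge0$, Eq.~\eqref{gap} becomes
\[
\Delta=\mathcal T\Delta\equiv G\int W_1\,\nu'\Delta'L(\Delta')\,dz' .
\]
The map $\mathcal T$ preserves order, because $xL(x)$ increases. It also
preserves evenness in $z$, and its values are bounded by
$G\omega_c\int\nu\,dz$.

Let $g_1$ be the positive solution of $\lambda g_1=G\int W_1\nu'g_1'\,dz'$. It
is bounded because $W_1\le1$, and it is even because the eigenvalue is simple.
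For $T<T_c$ we can choose $\epsilon>0$ with $\lambda L(\epsilon\sup g_1)>1$.
Then $\mathcal T(\epsilon g_1)\ge\epsilon g_1$. The iterates of $\epsilon g_1$
increase, and by monotone convergence their limit $\Delta_*$ is a bounded,
even, positive fixed point.

Since $s\le d_\pm$ and $\rho'\le d_+$, we have
\[
\frac{W_1}{\rho}=\frac{4s^2\rho'}{d_+d_-(d_++d_-)^2}\le\frac4{\rho'} .
\]
The right side is integrable by Eq.~\eqref{class}. For $|z'|<b$, the left side
is positive and continuous at every $z\ne z'$, including the poles. Dominated
convergence shows that $v_T=\Delta_*/\rho$ is continuous and strictly positive
on $[-b,b]$. In particular, $w_*$ has at most logarithmic singularities at the
poles and is integrable even at $T=0$.

\section{S-2. Comparison of the pairing and density kernels}

Put $A=s/d_-$ and $B=s/d_+$, so that $0<B\le A\le1$. The case $s=0$ follows by
continuity. Then $W_0=AB$, $r=(A-B)/(A+B)$, and
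\begin{equation}
U_0-3W_1=\Phi(A,B)\equiv1-B\Big[4A-\frac{6AB}{A+B}\Big],\qquad
\kappa\equiv\frac{4\rho\rho'}{(\rho+\rho')^2}=\frac{1-B^2/A^2}{1-B^2}.
\end{equation}
Replacing both radii by their mean leaves $B$ unchanged and sets $A=1$. We show
that $\Phi(A,B)-\kappa\Phi(1,B)$ is pointwise nonnegative, and that
$\kappa\Phi(1,B)$ is a positive semidefinite kernel.

For the first claim, note that $\Phi(1,B)=(1-B)(1-2B)/(1+B)$. The difference
vanishes at $A=1$, and at fixed $B$
\[
\frac{\partial}{\partial A}\big[\Phi(A,B)-\kappa\Phi(1,B)\big]
=-B\Big[4-\frac{6B^2}{(A+B)^2}\Big]+\frac{2B^2(2B-1)}{A^3(1+B)^2}
\le-\frac52B+2B<0 .
\]
Here we used $B\le A$ and $2B-1\le B^2$. The difference is therefore
nonnegative for $B\le A\le1$.

For the second claim, let $t=|\sin(\phi/2)|$ and define
\[
\tilde U=\frac{4\rho\rho'\,t^2}{(\rho+\rho')^2t^2+s^2}.
\]
This is $\kappa$ times the value of $U$ for two circles of radius
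$(\rho+\rho')/2$. Denoting the average over $\phi$ by a bar, we therefore have
\[
\overline{\tilde U}=\kappa(1-B),\qquad
\overline{(1+3\cos\phi)\tilde U}=\kappa\Phi(1,B).
\]
The identity $(c^2+s^2)^{-1}=(2c)^{-1}\int e^{ixs-c|x|}dx$ with
$c=(\rho+\rho')t$ gives
\begin{equation}
\tilde U=t\int_t^\infty\Pi_\tau\,d\tau,\qquad
\Pi_\tau=2\int_{-\infty}^\infty dx\,|x|\,
\big(\rho e^{-\rho\tau|x|+ixz}\big)\big(\rho'e^{-\rho'\tau|x|+ixz'}\big)^* .
\end{equation}
Each $\Pi_\tau$ is positive semidefinite and is bounded by $\tau^{-2}$. Hence
$\kappa(1-B)$ is positive semidefinite, which we use in Sec.~S-3.

Next we exchange the integrals over $\phi$ and $\tau$. With $y=\cos(\phi/2)$,
the weight of $\Pi_\tau$ for $\tau\le1$ is
\[
\frac1\pi\int_0^{2\arcsin\tau}(1+3\cos\phi)\sin\frac\phi2\,d\phi
=\frac2\pi\int_{\sqrt{1-\tau^2}}^1(6y^2-2)\,dy
=\frac4\pi\tau^2\sqrt{1-\tau^2}.
\]
For $\tau>1$ the weight keeps its value at $\tau=1$, which is zero. Thus
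\begin{equation}
\kappa\Phi(1,B)=\frac4\pi\int_0^1\tau^2\sqrt{1-\tau^2}\;\Pi_\tau\,d\tau ,
\end{equation}
which is positive semidefinite. This completes the proof of
Eq.~\eqref{ceiling}.

\section{S-3. Nonspheroidal Fermi surfaces}

We prove Eq.~\eqref{odd} in cases (b) and (c), using units with $a=1$. The
positive constants $c$ and $C$ depend only on $M$ when $b\ge1$, and on $M$ and
$b$ otherwise. They never depend on $T$, $G$ or $\omega_c$.

\textit{A bound on the weight.} We first show that, for $\lambda\le1$,
\begin{equation}
w_*(z)\le w_+(z)\equiv C\Big[1+\ln(1+b)+\ln\frac1u\Big],\qquad
u=1-\frac{|z|}{b}.\label{wplus}
\end{equation}
Equation~\eqref{class} gives $P\ge u/M$, and Eq.~\eqref{poisson} gives
$W_1\ge\rho\rho's^2/d_+^4$. Taking the indicator of $|z|<\min(1,b)/2$ as a trial
function for $\lambda$, we find $G\nu/\lambda\le C_1$, with a constant of the
same kind. This proves Eq.~\eqref{wplus} for the weight $G\nu/\lambda$ used at
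$T\ge T_c$.

For $T<T_c$, let $\Delta_m=\max\Delta_*$. Since $w_*\ge G\nu L(\Delta_m)$,
Eq.~\eqref{PF} implies $L(\Delta_m)\le1/\lambda$. As $xL(x)$ increases, the
function $f=w_*\Delta_*/\Delta_m$ obeys $f\le G\nu L(\Delta_m)\le C_1$. The gap
equation is $\Delta_*/\Delta_m=\int W_1f'\,dz'$, and $W_1\le1$ then gives
$\int f\,dz\ge1$.

Fix $z$, and remove the points $z'$ within $1/(8C_1)$ of $z$ or of either pole.
They contribute at most $1/2$ to $\int f$. On the remaining set, $s\ge c$,
$\rho'\ge c/\sqrt b$ and $d_+\le2(1+b)$. Therefore
\[
\Delta_*(z)/\Delta_m\ge c\,\rho(z)\,(1+b)^{-9/2}.
\]
Finally, $-x\,dL/dx\le\int_0^\infty x^2E^{-3}d\xi=1$. It follows that
$L(\Delta_*)\le1/\lambda+\ln(\Delta_m/\Delta_*)$, which gives
Eq.~\eqref{wplus}.

\textit{Case (b).} Suppose that no $\delta$ works. Then there are profiles
$p_n\to1-x^2$, with the same $b$ and $M$, and weights $w_n\le w_+$ for which
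Eq.~\eqref{odd} fails. The kernels are bounded by one and converge almost
everywhere to those of the spheroid. They therefore converge in the
Hilbert-Schmidt norm with weight $w_+$. For the kernels of the spheroid we
obtain
\[
\Lambda[Y;w_n]\ge\Lambda^{\rm odd}[W_0;w_n]\ge1-o(1),\qquad
\Lambda[W_1;w_n]\le1+o(1).
\]
Let $f_n\ge0$ be the normalized maximizer for $Y$. Its eigenvalue equation,
together with $Y\le1$ and $\int f_n\le(\int w_+)^{1/2}$, shows that $f_n/w_+$ is
uniformly bounded. A subsequence of $f_n/w_+$ converges weakly in
$L^2(w_+dz)$, where both quadratic forms are compact. The corresponding limit
$f\ge0$ satisfies $\langle f,Yf\rangle\ge1\ge\langle f,W_1f\rangle$. This
contradicts $Y<W_1$ almost everywhere.

\textit{Case (c).} Write $U_0=\kappa(1-B)+R$. The first term is positive
semidefinite by Sec.~S-2. Since $B\le A$, the remainder obeys
\[
0\le R=(1-A^2)\Big[\frac{B}{1+A}+\frac{B^2}{A^2(1+B)}\Big]\le1-A^2
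=\frac{(\rho-\rho')^2}{s^2+(\rho-\rho')^2}.
\]
Put $\ell=M/b$. Then $|P-P'|\le\ell s$, and so
\[
R\le\frac{\ell^2}{\ell^2+(\rho+\rho')^2}\le\gamma(z)\gamma(z'),\qquad
\gamma^2=\frac{\ell^2}{\ell^2+P}.
\]
For odd $f$ we have
$\langle f,W_0f\rangle=-\langle f,U_0f\rangle\le(\int\gamma|f|\,dz)^2$. The
Cauchy-Schwarz inequality and Eq.~\eqref{wplus} now give
\begin{equation}
\Lambda^{\rm odd}[W_0;w_*]\le\int w_+\gamma^2dz
\le Cb\int_0^1\frac{\ell^2\,[1+\ln(1+b)+\ln(1/u)]}{\ell^2+u/M}\,du
=O\Big(\frac{\ln^2b}{b}\Big).\label{Rsmall}
\end{equation}
This is less than one for large $b$, uniformly in temperature.

\section{S-4. Spherical and elongated limits}

\textit{The sphere.} Take $a=b=1$ and constant $\nu$, and measure eigenvalues
in units of $2G\nu$. The kernels then act with the measure $dz/2$, and
$W_0=|z-z'|/2$. The positive eigenfunction of $U_0$ is $\cos(\beta z)$, with
$\beta\tan\beta=1$ and $\beta=0.8603$. Its eigenvalue is
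$\lambda_d=1/(2\beta^2)=0.6755$.

With $z=\tanh\zeta$ we have $r=e^{-|\zeta-\zeta'|}$, and
\[
W_1=\frac{\rho\rho'}{4}\big(1-e^{-2|\zeta-\zeta'|}\big),\qquad
\int W_1\,\rho'\,\frac{dz'}2=\frac{1+z^2}{12}\,\rho .
\]
The kernel $e^{-2|\zeta-\zeta'|}$ is positive semidefinite. Hence $W_1$ is
negative semidefinite on functions orthogonal to $\rho$. By the second
identity, its expectation value in the normalized state $\rho$ is $1/10$, and
its variance is $1/3150$. It follows that
\[
\frac1{10}\le\lambda\le\frac1{20}+\sqrt{\frac1{400}+\frac1{3150}}<0.1031,
\]
which gives $0.148<\lambda/\lambda_d<0.153$.

\textit{Elongated surfaces.} Let $b\to\infty$, keeping $\rho$ and $G\nu$ fixed
as continuous functions of $z/b$. For equal radii, $U_0=1-B$ and
$W_1=B(1-B)/(1+B)$. Substituting $s=2\rho\tan\theta$ gives
\[
\int_{-\infty}^\infty U_0\,dz'=4\rho\int_0^{\pi/2}\frac{d\theta}{1+\sin\theta}
=4\rho,\qquad
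\int_{-\infty}^\infty W_1\,dz'
=4\rho\int_0^{\pi/2}\frac{\sin\theta\,d\theta}{(1+\sin\theta)^2}
=\frac{4\rho}{3}.
\]
Take a trial function that is constant on an interval around the maximum of
$\nu\rho$, with length much larger than $a$ and much smaller than $b$. It gives
$\liminf\lambda\ge\frac43G\max(\nu\rho)$.

For $\lambda_d$, the contribution of $R$ vanishes as in Eq.~\eqref{Rsmall}. The
rest is at most $\sup_z\int(1-B)\,G\nu'dz'$ by the Schur test. The integrable
bound $1-B\le1-s/\sqrt{s^2+4a^2}$ and uniform continuity then give
$\limsup\lambda_d\le4G\max(\nu\rho)$. Together with Eq.~\eqref{ceiling}, these
two estimates prove Eq.~\eqref{slender}.

\textit{Heavy axial mass.} For $m_z/m\to\infty$, the occupation varies with
$k_z$ only on the scale $b\gg a$. Since $\int U\,dq_z/2\pi=q_\rho/2$, the
exchange self-energy becomes that of a two-dimensional disc of radius
$\rho(z)$:
\[
\Sigma=-\frac G2\int_{k_\rho'<\rho}\frac{d^2k_\rho'}{(2\pi)^2}\,
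|\mathbf k_\rho-\mathbf k_\rho'|,\qquad
\Sigma\big|_{k_\rho=\rho}=-\frac{4G\rho^3}{9\pi^2},\qquad
\frac{\partial\Sigma}{\partial k_\rho}\Big|_{k_\rho=\rho}
=-\frac{G\rho^2}{3\pi^2}.
\]
With $j=mG\rho/(3\pi^2)$, the self-consistent Fermi surface and density of
states are
\begin{equation}
\mu-\frac{z^2}{2m_z}=\frac{\rho^2}{2m}\Big(1-\frac{8j}3\Big),\qquad
\nu=\frac{m}{4\pi^2(1-j)} .\label{HF}
\end{equation}
The right side of the first equation has derivative $(1-4j)/2m$ with respect to
$P$. The profile therefore satisfies Eq.~\eqref{class} whenever $j<1/4$ at the
equator. There $j=4J_\perp/3\pi$, and $\frac43G\nu\rho=j/(1-j)$ takes its
maximum. Equation~\eqref{slender} then gives Eq.~\eqref{heavy}.

The condition $\lambda_d=1$ coincides with the vanishing of the derivative
above, at $J_\perp=3\pi/16$. Equation~\eqref{HF} also agrees with the
first-order chemical potential and effective mass of Ref.~\cite{Lu} after the
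sign of the interaction is reversed. The two-dimensional Hartree-Fock threshold
$3.7$ quoted in the preprint of Ref.~\cite{Cooper} is larger than $3\pi/16$ by a
factor $2\pi$. We use the value derived here.

\end{widetext}

\end{document}
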